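\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\wW}{\mathcal{W}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fZ}{\mathfrak{Z}}
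\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\C}{\mathbb{C}^{\ast}}
\newcommand{\DT}{\mathcal{DT}^{\mathbb{Z}/2}}
\newcommand{\Dbc}{D^b_{\mathrm{coh}}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\us}{\mathrm{us}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\Gb}{\overline{\Gamma}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\mx}{max}

\title[Wall-crossing of periodic DT categories]{Wall-crossing equivalences of $\mathbb{Z}/2$-periodic Donaldson-Thomas categories for arbitrary local surfaces}
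\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Toda's conjecture that the $\ZZ/2$-periodic Donaldson-Thomas categories of one dimensional stable sheaves on a local surface are equivalent under wall-crossing. The result holds for every smooth projective surface and every primitive class. It holds for the Verdier quotients themselves, which we show need not be idempotent complete. We deduce it from a window theorem which also applies to combinatorial stability conditions not induced by any polarization, and to open subsets of local surfaces with no torus action. The equivalences form a local system whose elementary monodromies are spherical twists.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $S$ be a smooth projective surface over $\CC$, and let
\begin{align*}
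\pi \colon X=\mathrm{Tot}_S(\omega_S) \to S .
\end{align*}
Let $v=(\beta,n)$ be a primitive numerical class of one dimensional sheaves. A complexified ample class $\sigma \in A(S)_{\CC}$ determines a moduli space $M_X^{\sigma}(v)$ of compactly supported semistable sheaves on $X$. For $\sigma$ in a chamber, Toda~\cite{T1} defined a triangulated category $\DT(M_X^{\sigma}(v))$ as a Verdier quotient of a category of coherent complexes on a derived moduli stack of sheaves on $S$. By his $\ZZ/2$-periodic Koszul duality, it is a global version of the category of matrix factorizations.

Toda conjectured that this category does not change when $\sigma$ crosses a wall~\cite[Conjecture~5.3]{T1}. He proved that its idempotent completion does not change~\cite[Theorem~1.3]{T1}, provided that at the point $\sigma$ on the wall
\begin{align}\label{hyp}
\pi_{\ast}E \text{ is $\sigma$-semistable for every $\sigma$-semistable sheaf $E$ of class $v$.}
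\end{align}
This hypothesis allows one to work on the stack of semistable sheaves on $S$, which has a good moduli space. It holds for reduced curve classes. In general a stable sheaf on $X$ can have unstable push-forward, just as a stable Higgs bundle can have unstable underlying bundle.

\subsection{Wall-crossing equivalences}
We prove the conjecture, with neither the hypothesis (\ref{hyp}) nor the idempotent completion.

\begin{thm}\emph{(Corollary~\ref{cor:conj})}\label{intro:main}
Let $S$ be any smooth projective surface and $v$ any primitive class of one dimensional sheaves. For $\sigma,\sigma'$ in arbitrary chambers there are equivalences
\begin{align*}
\Phi_{\sigma',\sigma} \colon \DT(M_X^{\sigma}(v)) \stackrel{\sim}{\to} \DT(M_X^{\sigma'}(v))
\end{align*}
which satisfy $\Phi_{\sigma'',\sigma'}\circ\Phi_{\sigma',\sigma}\cong\Phi_{\sigma'',\sigma}$.
\end{thm}

The same holds for sheaves supported in any Zariski open subset $X^{\circ}\subset X$, whether or not it is $\C$-invariant. The proof also gives the theorem for the $\C$-equivariant DT categories of~\cite{T2}. The completion makes a real difference: in Example~\ref{exam:idem} the idempotent completion of $\DT(M_X^{\sigma}(v))$ enlarges its Grothendieck group by a copy of $\CC$.

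\subsection{Window theorem for combinatorial stability conditions}
Theorem~\ref{intro:main} is a special case of a statement which does not involve a second polarization. Let $v$ and $\sigma$ be arbitrary, and let $\mM^{\sigma}$ be the stack of $\sigma$-semistable sheaves of class $v$. Let $\Gamma_{\sigma}$ be the finite set of classes of their non-zero proper subsheaves of the same slope.

A \textit{combinatorial stability condition} $\theta$ assigns a sign to each element of $\Gamma_{\sigma}$, subject to a rule on three-term decompositions of $v$ (Definition~\ref{def:comb}). It defines an open substack $\mM^{\theta}\subset\mM^{\sigma}$. Each small perturbation of $\sigma$ gives such a $\theta$, but there are others (Example~\ref{exam:nonlinear}).

Let $v^{\perp}$ be the space of real linear forms on numerical classes which vanish on $v$. For a class $u=(\beta_u,n_u)$ we set
\begin{align*}
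e(u):=\tfrac12\,\beta_u\cdot(\beta-\beta_u).
\end{align*}
For $\delta\in v^{\perp}$ and an open substack $\uU\subset\mM^{\sigma}$, we define a window subcategory $\wW_{\delta}(\uU)\subset\DT(\uU)$ by bounding weights at the decomposable sheaves in $\uU$ (Definition~\ref{def:window}).

\begin{thm}\emph{(Theorem~\ref{thm:window}, Corollary~\ref{cor:conj})}\label{intro:window}
Suppose that $\delta(u)\notin e(u)+\ZZ$ whenever $\theta(u)\neq0$. Then restriction is an equivalence
\begin{align*}
\wW_{\delta}(\mM^{\sigma}) \stackrel{\sim}{\to} \wW_{\delta}(\mM^{\theta}).
\end{align*}
If $v$ is primitive and $\theta$ has no zero on $\Gamma_{\sigma}$, then $\mM^{\theta}$ is a $\C$-gerbe over an algebraic space $M^{\theta}$, and $\DT(M^{\theta})$ is equivalent to the categories in Theorem~\ref{intro:main}.
\end{thm}

The dependence on the two parameters is as follows.

\begin{thm}\emph{(Theorem~\ref{thm:locsys}, Proposition~\ref{prop:spherical})}\label{intro:locsys}
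The categories $\wW_{\delta}(\mM^{\sigma})$ form a local system on
\begin{align*}
\mathbb{K}(v):=\{(\sigma,\delta)\in A(S)_{\CC}\times v^{\perp} : \delta(u)\notin e(u)+\ZZ \text{ for all } u\in\Gamma_{\sigma}\setminus\mathbb{Q}v\}.
\end{align*}
If $v$ is primitive, then the monodromy around a point where this condition fails for exactly one pair $\{u,v-u\}$ is a spherical twist.
\end{thm}

The proof of Theorem~\ref{intro:window} uses no Harder-Narasimhan stratification, and it has two parts. In Section~\ref{sec:hall} we bound weights by a strictly submodular function on $\Gamma_{\sigma}$. We show that such a bound can be lowered one class at a time by the Hall functor for short exact sequences. This functor is defined on coherent complexes before any quotient is taken, so neither completion nor compact generation of singular support categories is needed. In Section~\ref{sec:supp} we show that the support of a non-zero window object meets $\mM^{\theta}$. This rests on the acyclicity of the space of flags of destabilizing subobjects.

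\subsection{Relation to earlier work}
The windows used here are a microlocal form of the magic windows of \v{S}penko-Van den Bergh~\cite{SVdB} and Halpern-Leistner-Sam~\cite{HLS}. The idea of shrinking a weight polytope step by step comes from these papers. Theorem~\ref{intro:locsys} is modeled on the results for GIT quotients in~\cite{HLS,HLSh}.

Window theorems for quasi-smooth stacks were proved by Halpern-Leistner~\cite{HL2} and Toda~\cite{T2,T3}. The latter papers describe complements of windows by the Hall functors of Porta-Sala~\cite{PS}. Their results on DT categories, like the decompositions of Bu-P\u{a}durariu-Toda~\cite{BPT}, assume that the quasi-smooth stack itself has a good moduli space. Toda's recent decompositions of limit categories~\cite{T4} assume instead a sign condition on the weights of obstruction spaces. They apply when $-K_S$ is nef, and the case of arbitrary local surfaces is stated as a conjecture in~\cite[Section~6]{T5}. The weights in Section~\ref{sec:micro} extend the regularized weights of~\cite{PT,T4} away from the zero section of the $(-1)$-shifted cotangent stack.

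Definition~\ref{def:comb} adapts the V-stability conditions for compactified Jacobians of Viviani and Fava-Pagani-Viviani~\cite{Viv,FPV}. When $\theta$ comes from a polarization, Proposition~\ref{prop:quant} is a case of Teleman's quantization theorem~\cite{Tel}. Our proof for general $\theta$ is close in spirit to the contractibility argument of Arinkin-Gaitsgory~\cite{AG2}. We do not treat the MNOP/PT flips discussed in~\cite[Remark~5.5]{T1}.

\subsection{Notation and convention}
Everything is defined over $\CC$, and functors between derived categories are derived. In a semiorthogonal decomposition $\langle\dD_1,\dD_2\rangle$ we have $\Hom(\dD_2,\dD_1)=0$.

Commuting cocharacters are written additively. For a cocharacter $\nu$ and a representation $U$, we write $U^{\nu>0}$, $U^{\nu=0}$, etc.\ for the corresponding sums of weight spaces, and $\langle\nu,U\rangle$ for the weight of $\det U$. This notation extends to virtual representations. The largest $\nu$-weight of $U$ is $\mx_{\nu}U$, with $\mx_{\nu}0=-\infty$. Isomorphisms of $\ZZ/2$-graded representations need not respect parity.

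\section{Some background}
In this section, we recall the DT categories and introduce combinatorial stability conditions.

\subsection{Review of $\ZZ/2$-periodic DT categories}
Let $\fM$ be a quasi-smooth QCA derived stack and $\nN=t_0(\Omega_{\fM}[-1])$. Put $\fM_{\epsilon}=\fM\times\Spec\CC[\epsilon]$ with $\deg\epsilon=-1$. The singular support~\cite{AG} of $\aA\in\Dbc(\fM_{\epsilon})$ is a conical closed subset of $\nN\times\mathbb{A}^1$. We identify $\nN$ with $\nN\times\{1\}$ and write $\Supp(\aA)\subset\nN$ for the part of the singular support lying there. For an open substack $\uU\subset\nN$, the definition in~\cite[Definition~4.2]{T1} reads
\begin{align}\label{def:DT}
\DT(\uU)=\Dbc(\fM_{\epsilon})/\{\aA:\Supp(\aA)\cap\uU=\emptyset\}.
\end{align}
We use two known facts.
\begin{enumerate}
\item[(F1)] The category (\ref{def:DT}) is unchanged if $\fM$ is replaced by an open substack containing the image of $\uU$~\cite[Lemma~4.4]{T1}.
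\item[(F2)] Let $\fU$ be the derived zero locus of a map $s$ from a smooth affine scheme $Y$ to a vector space $V$. Put $w(y,\xi)=\langle s(y),\xi\rangle$ on $Y\times V^{\vee}$, so that $\mathrm{Crit}(w)=t_0(\Omega_{\fU}[-1])$. Koszul duality sends a coherent dg-module $(M,d)$ over $\oO_{\fU}=\oO_Y\otimes\Sym(V^{\vee}[1])$ to the factorization $(M\otimes\oO_{V^{\vee}},d+\xi)$ of $w$. The support of this factorization is the singular support of $M$~\cite[Theorem~2.4, Proposition~2.5]{T1}.
\end{enumerate}

\subsection{Moduli stacks of one dimensional sheaves}
Let $N_{\le1}(S)$ be the lattice of numerical classes $u=(\beta_u,n_u)$ of sheaves of dimension at most one, where $n_u$ is the Euler characteristic. Fix $v=(\beta,n)$ with $\beta$ non-zero and effective. We do not assume that $v$ is primitive. The class $[E]$ of a compactly supported sheaf on $X$ means that of $\pi_{\ast}E$. The derived stack $\fM_S(v)$ of sheaves on $S$ is quasi-smooth, and $t_0(\Omega_{\fM_S(v)}[-1])$ is the stack $\mM_X(v)$ of compactly supported sheaves on $X$~\cite[Section~5]{T1}.

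We fix a Zariski open subset $X^{\circ}\subset X$. For $\sigma=B+iH\in A(S)_{\CC}$, put
\begin{align*}
\mu_{\sigma}(u)=\frac{n_u-B\cdot\beta_u}{H\cdot\beta_u},\qquad
\ell_{\sigma}(u)=n_u-B\cdot\beta_u-\mu_{\sigma}(v)H\cdot\beta_u .
\end{align*}
Then $\ell_{\sigma}\in v^{\perp}$, and a sheaf of class $v$ is $\sigma$-semistable exactly when $\ell_{\sigma}\le0$ on its subsheaves. Let $\mM^{\sigma}\subset\mM_X(v)$ be the open substack of $\sigma$-semistable sheaves supported in $X^{\circ}$. It is of finite type and has a good moduli space $M^{\sigma}$, which is open in $M_X^{\sigma}(v)$.

For $\uU\subset\mM^{\sigma}$ open, we form (\ref{def:DT}) using a quasi-compact open substack $\fM_{\qc}\subset\fM_S(v)$ containing $\pi_{\ast}\mM^{\sigma}$. \textit{From now on we only consider complexes on which the scalar automorphisms act with weight zero.} This is the same as passing to the $\C$-rigidification. So if all semistable sheaves are stable and $X^{\circ}=X$, then $\DT(\mM^{\sigma})$ is the category $\DT(M_X^{\sigma}(v))$ of~\cite[Definition~5.1]{T1}.

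\subsection{Combinatorial stability conditions}
A \textit{subobject} of $E\in\mM^{\sigma}$ means a subobject in the abelian category of $\sigma$-semistable sheaves of slope $\mu_{\sigma}(v)$. Let $\Gb_{\sigma}$ be the set of classes of all such subobjects, and $\Gamma_{\sigma}=\Gb_{\sigma}\setminus\{0,v\}$. These sets are finite, since $\beta$ has finitely many effective decompositions. Taking direct sums shows that $\Gb_{\sigma}$ is stable under $u\mapsto v-u$, and contains the partial sums of any decomposition of $v$ into elements of $\Gb_{\sigma}$.

\begin{defi}\label{def:comb}
A \textit{combinatorial stability condition} at $\sigma$ is a map $\theta\colon\Gb_{\sigma}\to\{-1,0,1\}$ with $\theta(0)=0$ and the following property: whenever $v=u_1+u_2+u_3$ with $u_i\in\Gb_{\sigma}$, the values $\theta(u_i)$ either all vanish or include both $1$ and $-1$. We let $\mM^{\theta}\subset\mM^{\sigma}$ be the substack of sheaves all of whose subobjects have $\theta\le0$.
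\end{defi}

The substack $\mM^{\theta}$ is open by the properness of Quot schemes. The definition gives $\theta(v-u)=-\theta(u)$. It also gives the following rule for $u,u',u+u'\in\Gb_{\sigma}$, and the same rule with all signs reversed:
\begin{align}\label{rule}
\theta(u),\theta(u')\ge0 \quad\Longrightarrow\quad \theta(u+u')=\max\{\theta(u),\theta(u')\}.
\end{align}

\begin{lem}\label{lem:comb}
(i) If $\sigma'$ is close to $\sigma$, then $\theta=\mathrm{sign}(\ell_{\sigma'})$ is a combinatorial stability condition at $\sigma$, and $\mM^{\sigma'}=\mM^{\theta}$. Moreover $\Gamma_{\sigma'}\subset\Gamma_{\sigma}$.

(ii) If $E\in\mM^{\theta}$ has a subobject $E_1$ with $\theta([E_1])=0$, then $E_1\oplus E/E_1\in\mM^{\theta}$.

(iii) If $\theta$ has no zero on $\Gamma_{\sigma}$, then every $E\in\mM^{\theta}$ has $\End(E)=\CC$.
\end{lem}
\begin{proof}
(i) Subsheaves of sheaves of class $v$ have finitely many curve classes. So for $\sigma'$ near $\sigma$, the forms $\ell_{\sigma'}$ and $\ell_{\sigma}$ have the same sign on every class of a subsheaf on which $\ell_{\sigma}\neq0$. This gives the assertions.

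(ii) By (\ref{rule}), a subobject of $E/E_1$ with $\theta>0$ would have a preimage with $\theta>0$. The class of a subobject of $E_1\oplus E/E_1$ is therefore a sum of two classes with $\theta\le0$.

(iii) If an endomorphism is neither zero nor invertible, then its kernel and image are subobjects with opposite non-zero signs.
\end{proof}

\begin{exam}\label{exam:nonlinear}
Blow up seven general points on each of six general lines in $\mathbb{P}^2$, and let $C_1,\dots,C_6\subset S$ be the strict transforms. Their intersection matrix is negative definite, so $\sum C_i$ is the only effective divisor in its class. Take $X^{\circ}=X$, $v=(\sum[C_i],0)$ and $B=0$. Then $\Gb_{\sigma}$ consists of the classes $u_I=\sum_{i\in I}[L_i]$, where $L_i=\oO_{C_i}(-1)$ and $I\subset\{1,\dots,6\}$.

Let $\ell$ be a linear form with values $1,1,2,2,-3,-3$ on the $[L_i]$. Its zeros on $\Gamma_{\sigma}$ are the eight classes $u_I$ with $I=\{a,b,c\}$, where $a\in\{1,2\}$, $b\in\{3,4\}$ and $c\in\{5,6\}$. Put $\theta=\mathrm{sign}(\ell)$ away from these classes. Put $\theta(u_I)=1$ and $\theta(v-u_I)=-1$ for
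\begin{align*}
I=\{1,3,5\},\ \{1,4,6\},\ \{2,3,6\},\ \{2,4,5\}.
\end{align*}
No three of the eight classes sum to $v$, so $\theta$ is a combinatorial stability condition with no zero on $\Gamma_{\sigma}$.

Each of the eight classes contains an $\ell$-stable object $E_I$, namely a general extension of $L_a\oplus L_b$ by $L_c$. For the four sets $I$ above, a non-split extension of $E_I$ by $E_{I^c}$ exists and lies in $\mM^{\theta}$. The four classes $v-u_I$ sum to $2v$, so no $\ell_{\sigma'}$ is negative on all of them. Hence $\mM^{\theta}$ is not the stable locus of any $\sigma'\in A(S)_{\CC}$.
\end{exam}

\section{Microstalks and window subcategories}\label{sec:micro}
In this section, we attach weights to objects of DT categories and use them to define windows. We fix $\sigma$ and write $\Gamma=\Gamma_{\sigma}$ and $\Gb=\Gb_{\sigma}$.

\subsection{Equivariant charts}
Fix a very ample line bundle on $S$. Choose $m$ so that the sheaves in $\fM_{\qc}$, their subsheaves with class in $\Gamma$, and the corresponding quotients are all $m$-regular. Let $\fM\supset\fM_{\qc}$ be the stack of all $m$-regular sheaves of class $v$. Framing $H^0(F(m))$ gives
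\begin{align*}
\fM=[\fQ/G],\qquad \fM_{\qc}=[\fQ_{\qc}/G],\qquad G=\mathrm{GL}(N),
\end{align*}
where $Q=t_0(\fQ)$ is open in a Quot scheme. The scheme $W=t_0(\Omega_{\fQ}[-1])$ parametrizes framed sheaves on $X$.

To lighten the notation, \textit{we now multiply $\fM$, $\fM_{\qc}$, $\fQ$ and $\fQ_{\qc}$ by $\Spec\CC[\epsilon]$ without changing their names.} The scheme $W$ is unchanged, and becomes the locus in $t_0(\Omega_{\fQ}[-1])$ where the last coordinate is $1$.

Let $y\in Q$ be a point whose sheaf is decomposed as $F=\bigoplus_i F_i\otimes\CC^{m_i}$, and let $\beta_i$ be the curve class of $F_i$. Set
\begin{align*}
\VV=\bigoplus_i\CC^{m_i},\qquad L=\prod_i\mathrm{GL}(m_i)\subset G .
\end{align*}

\begin{lem}\label{lem:chart}
There exist $L$-representations $K$ and $V$, an open neighborhood $Y=\{f\neq0\}$ of $0\in K$ with $f$ invariant, and an equivariant map $s\colon Y\to V$, whose derived zero locus $\fU$ is equivariantly identified with an open neighborhood of $y$ in $\fQ$, with $y=0$. Every irreducible summand of $K$, $V$ and $\fg=\mathrm{Lie}(G)$ occurs in $\End(\VV)$, and
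\begin{align}\label{tangent}
K-V-\fg=\sum_{i,j}(\beta_i\cdot\beta_j)\Hom(\CC^{m_i},\CC^{m_j})-\CC .
\end{align}
\end{lem}
\begin{proof}
Embed $Q$ in a Grassmannian of quotients of $\CC^N\otimes H^0(\oO_S(l))$. An invariant splitting at $y$ gives an affine chart $K$ of this Grassmannian, which is a sum of representations $\Hom(\CC^{m_i},\CC^{m_j})$. Since $L$ is reductive, any invariant open neighborhood of $0$ contains one of the form $Y$, so we may assume that $Q\cap Y$ is closed in $Y$.

By reductivity again, the coordinates lift equivariantly to the corresponding affine open subscheme $\fU\subset\fQ$. This gives a quasi-smooth closed immersion $\fU\to Y$. Let $V^{\vee}$ be its conormal space at $0$. We lift $V^{\vee}$ equivariantly to the derived ideal of $\fU$, and obtain $s$ after shrinking $Y$.

Both sides of (\ref{tangent}) are the class of the tangent complex of $\fM$ at $F$. Here we use $\chi(F_i,F_j)=-\beta_i\cdot\beta_j$, and the last term comes from $\epsilon$. The assertion on the summands of $V$ follows from (\ref{tangent}).
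\end{proof}

We call these data an \textit{$L$-chart} at $y$, or at any point of $W$ over $y$. By (\ref{tangent}), the virtual representation
\begin{align*}
\XX:=K+V^{\vee}-\fg=(K-V-\fg)+V+V^{\vee}
\end{align*}
is self-dual. For a cocharacter $\nu$ of $L$, put
\begin{align*}
\eta(\nu)=\langle\nu,\XX^{\nu>0}\rangle,\qquad \kappa(\nu)=\tfrac12\langle\nu,V\rangle-\tfrac12\eta(\nu).
\end{align*}

A cocharacter of $G$ is called \textit{binary} if its weights on $\CC^N$ lie in $\{0,1\}$. If a binary $\nu$ fixes a point $z$ of $W$ or $Q$, it decomposes the sheaf at $z$ into weight summands $E_1\oplus E_0$. We call $[E_1]$ the \textit{type} of $(z,\nu)$. If $\nu$ is binary and $(y,\nu)$ has type $u$, then (\ref{tangent}) gives $\eta(\nu)=2e(u)+\langle\nu,V^{\nu>0}-V^{\nu<0}\rangle$. Therefore
\begin{align}\label{kappa}
\kappa(\nu)=\langle\nu,V^{\nu<0}\rangle-e(u)=\langle\nu,K^{\nu<0}-\fg^{\nu<0}\rangle+e(u).
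\end{align}

\subsection{Microstalks}
Let $\aA$ be a coherent complex on a chart $\fU$, equivariant for a reductive subgroup of $L$. As $Y$ is smooth, we can represent $\aA$ by an equivariant dg-module $M$ which is finite and projective over $\oO_Y$. For $z=(y',\xi)\in\mathrm{Crit}(w)$, define the \textit{microstalk}
\begin{align*}
\St_z(\aA):=H^{\ast}(M|_{y'},\,d+\xi).
\end{align*}
It is a finite dimensional $\ZZ/2$-graded representation of the stabilizer of $z$ in that subgroup.

Put $\fD=\fU\times_Y\{y'\}=\Spec\Sym(V^{\vee}[1])$. The microstalk depends only on $\aA|_{\fD}$ as a module over the exterior algebra $\CC[\xi]$ on one generator. Indeed the cohomology of $d+\xi$ is invariant under quasi-isomorphisms of bounded modules. It vanishes on free $\CC[\xi]$-modules.

\begin{lem}\label{lem:stalk}
(i) The functor $\St_z$ is cohomological. For $z\in W$, we have $\St_z(\aA)\neq0$ if and only if $z\in\Supp(\aA)$.

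(ii) For $\aA^{\vee}=\mathcal{H}om(\aA,\oO)$, we have $\St_z(\aA^{\vee})\cong\St_z(\aA)^{\vee}\otimes\det V^{\vee}$.

(iii) Let $\aA$ be $\nu$-equivariant and $z$ be $\nu$-fixed. The number
\begin{align*}
\mx_{\nu}\St_z(\aA)+\langle\nu,K^{\nu<0}\rangle
\end{align*}
is the same for all $\nu$-equivariant charts containing $z$. It is upper semicontinuous in the $\nu$-fixed point $z$.
\end{lem}
\begin{proof}
(i) The microstalk is the cohomology of the fiber at $z$ of the factorization in (F2). By Gaussian elimination, a factorization of vector bundles is contractible near $z$ exactly when this fiber is acyclic.

(ii) Up to shift, $\aA^{\vee}$ is represented by $\Hom_{\oO_Y}(M,\oO_Y)\otimes\det V^{\vee}$.

(iii) Let $K'$, $\fD'$ and $\St'_z$ come from a second chart. The coordinates of $K'$, centered at our point, are null-homotopic on $\fD$ because $H^0(\oO_{\fD})=\CC$. Hence
\begin{align*}
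\fD\times_{\fQ}\fD'\simeq\fD\times\Spec\Sym(K'^{\vee}[1])
\end{align*}
equivariantly over $\fD$, and similarly with the two charts exchanged. The element $\xi$ of $H^{-1}(\mathbb{L}_{\fQ}|_{y'})$ defines the same degree $-1$ class in both descriptions. Restricting $\aA$ to this fiber product, we obtain
\begin{align*}
\St_z(\aA)\otimes\textstyle\bigwedge K'^{\vee}\cong\St'_z(\aA)\otimes\bigwedge K^{\vee}.
\end{align*}
Comparing the largest weights proves the first claim. For the second, the factorization splits into weight summands over the fixed locus, and each summand has closed support.
\end{proof}

\subsection{Definition of window subcategories}
For a binary $\nu$ fixing $z\in W$ and a $\nu$-equivariant $\aA$, set
\begin{align*}
\wt(\aA;z,\nu):=\mx_{\nu}\St_z(\aA)+\kappa(\nu).
\end{align*}
By (\ref{kappa}) and Lemma~\ref{lem:stalk}, this is independent of the chart and upper semicontinuous in $z$. If $(z,\nu)$ has type $u$, it lies in $e(u)+\ZZ$ or is $-\infty$. Formula (\ref{intrinsic}) below will show that, for objects of DT categories, it does not depend on $m$ or $\fM_{\qc}$ either.

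Let $\mathbf{1}$ be the scalar cocharacter. For $\aA\in\Dbc(\fM_{\qc})$, which has weight zero by our convention, Lemma~\ref{lem:stalk}~(ii) gives
\begin{align}\label{dual}
\Supp(\aA^{\vee})=\Supp(\aA),\qquad \wt(\aA^{\vee};z,\nu)=\wt(\aA;z,\mathbf{1}-\nu).
\end{align}

\begin{defi}\label{def:window}
Let $\uU\subset\mM^{\sigma}$ be open, and let $b\colon\Gb\to\mathbb{R}$ satisfy $b(0)=b(v)=0$. We define $\wW_b(\uU)\subset\DT(\uU)$ to be the full subcategory of objects $\aA$ such that
\begin{align*}
\wt(\aA;z,\nu)\le b(u)
\end{align*}
for all $u\in\Gb$ and all $(z,\nu)$ of type $u$ with $z$ lying over $\uU$.
\end{defi}

This is a well-defined triangulated subcategory by Lemma~\ref{lem:stalk}~(i). The conditions for $u=0$ and $u=v$ hold automatically. The category $\wW_{\delta}(\uU)$ of the introduction is the case $b=\delta|_{\Gb}$.

\section{Semiorthogonal decompositions via Hall functors}\label{sec:hall}
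In this section, we compute microstalks of Hall functors and of their adjoints. We then decompose $\wW_b(\mM^{\sigma})$ for strictly submodular $b$.

\subsection{Hall functors}
For $u\in\Gamma$, let
\begin{align*}
\fZ_u\stackrel{q}{\longleftarrow}\mathfrak{F}_u\stackrel{p}{\longrightarrow}\fM
\end{align*}
be the parts of the derived stacks of graded and filtered points of $\fM$ which parametrize exact sequences $0\to F_1\to F\to F_0\to0$ of $m$-regular sheaves with $[F_1]=u$. Here $F_i$ has weight $i$.

Let $\lambda$ be a binary cocharacter whose weight one space has dimension $\chi(F_1(m))$. Then (see~\cite[Section~1.4]{HL1} and~\cite{HL2})
\begin{align*}
\fZ_u=[\fQ^0/G^{\lambda=0}],\qquad \mathfrak{F}_u=[\fQ^+/G^{\lambda\ge0}].
\end{align*}
Here $\fQ^0$ is the part of type $u$ of the derived fixed locus, $\fQ^+$ is its attracting locus, and the two groups are the Levi and parabolic subgroups of $\lambda$.

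Fixed and attracting loci commute with fiber products. So in a small chart at a point of $\fQ^0$, the open subscheme $\fU^0\subset\fQ^0$ and its preimage $\fU^+\subset\fQ^+$ are the derived zero loci of
\begin{align*}
s\colon Y^{\lambda=0}\to V^{\lambda=0},\qquad s\colon Y^{\lambda\ge0}=Y^{\lambda=0}\times K^{\lambda>0}\to V^{\lambda\ge0}.
\end{align*}
In particular $q$ is quasi-smooth. We compute microstalks on $\fQ^0$ in the first of these presentations. Supports of complexes on $\fZ_u$ consist of $\lambda$-fixed points of $W$ of type $u$, that is, of pairs $(E_1,E_0)$ of sheaves on $X$.

By the choice of $m$, the truncation of $p$ over $\fM_{\qc}$ is a relative Quot scheme. So $p$ is proper there, and $\fQ^+\to\fQ$ is a closed immersion over $\fQ_{\qc}$. We restrict $p$ and $q$ to $p^{-1}(\fM_{\qc})$ and define
\begin{align*}
\rI_u=p_{\ast}q^{\ast}\colon\Dbc(\fZ_u)\to\Dbc(\fM_{\qc}),\qquad \rR_{u,j}=(q_{\ast}p^!(-))_j .
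\end{align*}
The subscript $j$ denotes the part of $\lambda$-weight $j$. On ind-coherent sheaves, $\rR_{u,j}$ is the continuous right adjoint of the restriction of $\rI_u$ to weight $j$.

For $\bB\in\Dbc(\fZ_u)$, let $\bB_{\lambda}$ be the complex on $\fQ_{\qc}$ obtained by pulling $\bB$ back to $\fQ^+$ and pushing forward. Let $\Gr=G/G^{\lambda\ge0}$, a Grassmannian of subspaces of $\CC^N$. The pull-back of $\rI_u\bB$ to $\fQ_{\qc}$ is the push-forward of an equivariant coherent complex on $\fQ_{\qc}\times\Gr$. The restriction of that complex over $g\in\Gr$ is $\bB_{\lambda}$, for any binary $\lambda$ with weight one space $g$.

Given $z$, we restrict this complex to $\fD\times\Gr$ and represent it by a bounded complex of vector bundles on $\Gr$ with an action of $\xi$. Adding $\xi$ to the differential gives a $\ZZ/2$-graded complex $\kK$ on $\Gr$. By base change,
\begin{align}\label{family}
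\St_z(\rI_u\bB)\cong\mathbb{H}^{\ast}(\Gr,\kK),\qquad H^{\ast}(\kK|_g)\cong\St_z(\bB_{\lambda}).
\end{align}
If $\nu$ fixes $z$ and acts on the chart, then all of this is $\nu$-equivariant.

\begin{lem}\label{lem:I}
(i) Let $(z,\lambda)$ have type $u$, with $z$ over $\fM_{\qc}$. Take an $L$-chart at $z$, where $L$ is a torus which contains $\lambda$ and fixes $z$. Then, as $L$-representations,
\begin{align*}
\St_z(\bB_{\lambda})\cong\St_z(\bB)\otimes\textstyle\bigwedge\bigl((K\oplus V^{\vee})^{\lambda<0}\bigr)\otimes\det(K^{\lambda<0})^{-1}.
\end{align*}

(ii) For any $z\in\Supp(\bB_{\lambda})$, the limit $\lim_{t\to0}\lambda(t)z$ exists and lies in $\Supp(\bB)$.

(iii) Every $E\in\Supp(\rI_u\bB)$ has a subsheaf $E_1$ of class $u$ with $(E_1,E/E_1)\in\Supp(\bB)$.
\end{lem}
\begin{proof}
Let $z=(y',\xi)$ with $y'\in\fQ^+$, and take a chart at the limit of $y'$. Near $y'$, the complex $\bB_{\lambda}$ agrees with the push-forward of $q^{\ast}\bB$ along the closed immersion $\fU^+\to\fU$, so we work with the latter. The fiber product $\fU^+\times_{\fU}\fD$ is the spectrum of the exterior algebra on $(V^{\lambda\ge0})^{\vee}\oplus(K^{\lambda<0})^{\vee}$. Hence $\bB_{\lambda}|_{\fD}$ is the induced module
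\begin{align*}
M_0\otimes\textstyle\bigwedge\bigl((V^{\lambda>0})^{\vee}\oplus(K^{\lambda<0})^{\vee}\bigr),
\end{align*}
where $M_0$ is the fiber at the limit of $y'$ of a module representing $\bB$. The element $\xi$ acts through a degree $-1$ element whose component in $(V^{\lambda\ge0})^{\vee}$ is the restriction of $\xi$.

If $z$ is fixed, this element is invariant, so it acts on $M_0$ alone. This gives (i). If $\xi$ is non-zero on $V^{\lambda>0}$, the module is free over $\CC[\xi]$ and the microstalk vanishes. So every point of the support has a limit. The limit lies in the support, which is closed and invariant, and hence in $\Supp(\bB)$ by the computation for (i). This proves (ii).

Part (iii) follows from (ii) and (\ref{family}), since such a limit is the associated graded of a two-step filtration.
\end{proof}

Let $\fZ_{u,\qc}\subset\fZ_u$ be the open substack where $F_1\oplus F_0\in\fM_{\qc}$. Since $\fM_{\qc}$ is open, it contains all extensions of such pairs.

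\begin{lem}\label{lem:R}
Let $\aA\in\Dbc(\fM_{\qc})$. The restriction of $\rR_{u,j}\aA$ to $\fZ_{u,\qc}$ is coherent, and vanishes for $j\gg0$. In the setting of Lemma~\ref{lem:I}~(i), if $j+e(u)\ge\wt(\aA;z,\lambda)$, then
\begin{align}\label{Rstalk}
\St_z(\rR_{u,j}\aA)\cong\bigl(\St_z(\aA)\otimes\det(K^{\lambda<0}-\fg^{\lambda<0})\bigr)_j
\end{align}
as $L$-representations. In particular,
\begin{align}\label{intrinsic}
\wt(\aA;z,\lambda)=e(u)+\sup\{j : z\in\Supp(\rR_{u,j}\aA)\}.
\end{align}
\end{lem}
\begin{proof}
We work in a chart contained in $\fQ_{\qc}$, with $\aA$ represented by $M$. The morphism $p$ is the composite of $[\fQ^+/G^{\lambda\ge0}]\to[\fQ/G^{\lambda\ge0}]$ and a smooth morphism with relative tangent space $\fg/\fg^{\lambda\ge0}$. The inclusion $\fU^+\to\fU$ factors through
\begin{align*}
\fU\times_YY^{\lambda\ge0}=\fU^+\times\Spec\Sym((V^{\lambda<0})^{\vee}[1]).
\end{align*}
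So, up to shift, the restriction of $p^!\aA$ to $\fU^+$ is
\begin{align*}
M|_{Y^{\lambda\ge0}}\otimes\Sym(V^{\lambda<0}[-2])\otimes\det(K^{\lambda<0}-\fg^{\lambda<0})
\end{align*}
with the Koszul differential.

The functor $q_{\ast}$ pushes this forward to $\fU^0$ and takes the cohomology of the unipotent radical of $G^{\lambda\ge0}$. We compute the latter by the normalized cobar complex, writing $\mathfrak{m}$ for the augmentation ideal in the coordinate ring of this group. Each weight part of $q_{\ast}p^!\aA$ then has a finite $L$-equivariant filtration over $\oO_{\fU^0}$. Its associated graded is the corresponding weight part of
\begin{align*}
M|_{Y^{\lambda=0}}\otimes\det(K^{\lambda<0}-\fg^{\lambda<0})\otimes\Xi,
\end{align*}
where
\begin{align*}
\Xi=\Sym(V^{\lambda<0}[-2])\otimes\Sym((K^{\lambda>0})^{\vee})\otimes\bigoplus_{k\ge0}\mathfrak{m}^{\otimes k}[-k].
\end{align*}
The $\lambda$-weight spaces of $\Xi$ are finite dimensional, its weights are non-positive, and its weight zero part is $\CC$. This proves the first assertion.

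The microstalk at $z$ of the $\oO_{\fU^0}$-module $M|_{Y^{\lambda=0}}$ is $\St_z(\aA)$. By (\ref{kappa}), the assumption on $j$ says that $\St_z(\aA)\otimes\det(K^{\lambda<0}-\fg^{\lambda<0})$ has weights at most $j$. So only the weight zero part of $\Xi$ contributes to the microstalk in weight $j$. This gives (\ref{Rstalk}) and (\ref{intrinsic}).
\end{proof}

Let $\dD_{u,j}$ be the quotient of $\Dbc(\fZ_u)_j$ by the objects whose support contains no pair with $E_1\oplus E_0\in\mM^{\sigma}$.

\begin{lem}\label{lem:adj}
The functor $\rI_u$ descends to $\dD_{u,j}\to\DT(\mM^{\sigma})$, and $\rR_{u,j}$ descends to its right adjoint.
\end{lem}
\begin{proof}
If $E\in\mM^{\sigma}$ has a subsheaf $E_1$ of class $u$, then $E_1\oplus E/E_1\in\mM^{\sigma}$. So $\rI_u$ descends by Lemma~\ref{lem:I}~(iii).

By (F1), the localization $\Ind\Dbc(\fZ_u)_j\to\Ind\dD_{u,j}$ factors through the restriction to $\fZ_{u,\qc}$. Hence, by Lemma~\ref{lem:R}, it sends $\rR_{u,j}\aA$ into the full subcategory $\dD_{u,j}$. It sends $\rR_{u,j}\aA$ to zero if $\Supp(\aA)\cap\mM^{\sigma}=\emptyset$. Both continuous functors therefore descend to $\Ind\dD_{u,j}$ and $\Ind\DT(\mM^{\sigma})$, together with their unit and counit. They preserve the full subcategories $\dD_{u,j}$ and $\DT(\mM^{\sigma})$.
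\end{proof}

\subsection{Weight estimates}
We first record a standard consequence of the Bia\l ynicki-Birula decomposition.

\begin{lem}\label{lem:BB}
Let $\kK$ be a $\nu$-equivariant $\ZZ/2$-graded complex of vector bundles on $\Gr$. For a fixed point $g$, put
\begin{align*}
\kK(g)=H^{\ast}(\kK|_g)\otimes\det\bigl((T_g\Gr)^{\nu<0}\bigr).
\end{align*}
If all $\kK(g)$ have weights at most $k$, then so does $\mathbb{H}^{\ast}(\Gr,\kK)$. If moreover $\kK(g)_k=0$ away from one isolated fixed point $g_0$, then $\mathbb{H}^{\ast}(\Gr,\kK)_k\cong\kK(g_0)_k$.
\end{lem}
\begin{proof}
We filter the hypercohomology by local cohomology along the attracting cells. Let $Z$ be a fixed component, with normal bundle $N^+\oplus N^-$ split according to the sign of the weights. The contribution of its cell has a filtration, finite in each weight, whose associated graded is a shift of
\begin{align*}
\mathbf{R}\Gamma\bigl(Z,\ \kK|_Z\otimes\det N^-\otimes\Sym(N^-\oplus(N^+)^{\vee})\bigr).
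\end{align*}
The bundle $N^-\oplus(N^+)^{\vee}$ has negative weights. A weight summand of $\kK|_Z$ with acyclic fibers is locally contractible and contributes nothing. Both claims follow.
\end{proof}

We call $b\colon\Gb\to\mathbb{R}$ \textit{strictly submodular} if $b(0)=b(v)=0$ and
\begin{align*}
b(u_0)+b(u_0+u_1+u_2)<b(u_0+u_1)+b(u_0+u_2)
\end{align*}
for all decompositions $v=u_0+u_1+u_2+u_3$ in $\Gb$ with $u_1,u_2\neq0$. Such functions form an open convex cone in $\mathbb{R}^{\Gamma}$, stable under adding elements of $v^{\perp}$. The cone contains
\begin{align*}
c(u):=(H\cdot\beta_u)\bigl(H\cdot(\beta-\beta_u)\bigr),
\end{align*}
for which the two sides differ by $2(H\cdot\beta_{u_1})(H\cdot\beta_{u_2})$.

\begin{prop}\label{prop:key}
Let $b$ be strictly submodular, and let $u\in\Gamma$ be such that $j:=b(u)-e(u)$ is an integer. Write $\wW_b=\wW_b(\mM^{\sigma})$, and let $\wW_b'\subset\wW_b$ be the subcategory where the inequalities of type $u$ are strict. Then for $\aA\in\wW_b$, the object $\rI_u\rR_{u,j}\aA$ lies in $\wW_b$, and the cone of the counit $\rI_u\rR_{u,j}\aA\to\aA$ lies in $\wW'_b$.
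\end{prop}
\begin{proof}
Put $\bB=\rR_{u,j}\aA$. Let $(z,\nu)$ have type $u'\in\Gamma$, with $z$ over $\mM^{\sigma}$, and let $\kK$ be as in (\ref{family}). Let $g\in\Gr$ be a $\nu$-fixed point with $\kK(g)\neq0$. Choose a binary $\lambda$ which commutes with $\nu$ and has weight one space $g$.

By Lemma~\ref{lem:I}~(ii), the limit $z'=\lim_{t\to0}\lambda(t)z$ exists. It lies over $\mM^{\sigma}$ and is fixed by $\lambda$ and $\nu$. Its sheaf is thus
\begin{align*}
E_{11}\oplus E_{10}\oplus E_{01}\oplus E_{00},
\end{align*}
where the indices are the weights of $\lambda$ and $\nu$. The classes of the summands satisfy $u=u_{11}+u_{10}$ and $u'=u_{11}+u_{01}$.

Take a chart at $z'$ for the torus $L$ which scales these summands. Let $U\subset\St_{z'}(\aA)$ be the sum of the weight spaces of the characters $\chi$ with
\begin{align}\label{top}
\langle\lambda,\chi\rangle+\kappa(\lambda)=b(u).
\end{align}
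Lemma~\ref{lem:I}~(i) and (\ref{Rstalk}) give
\begin{align*}
\St_{z'}(\bB_{\lambda})\cong U\otimes\textstyle\bigwedge\bigl((K\oplus V^{\vee})^{\lambda<0}\bigr)\otimes\det(\fg^{\lambda<0})^{-1}.
\end{align*}
We have $T_g\Gr=\fg^{\lambda<0}$. Since $\wt$ is independent of the chart and upper semicontinuous, it follows that
\begin{align}\label{est1}
h(g)&:=\wt(\bB_{\lambda};z,\nu)+\langle\nu,(T_g\Gr)^{\nu<0}\rangle\\
\notag&\le\wt(\bB_{\lambda};z',\nu)+\langle\nu,\fg^{\lambda<0,\nu<0}\rangle
=\mx_{\nu}U+\kappa(\nu)+a,
\end{align}
where $a=\langle\nu,\XX^{\lambda<0,\nu>0}\rangle$.

Let $\lambda'$ and $\lambda''$ be the binary cocharacters of $L$ with weight one summands $E_{11}$ and $E_{11}\oplus E_{10}\oplus E_{01}$. Then $\lambda'+\lambda''=\lambda+\nu$. Each weight $\gamma$ of $\XX$ is a difference of two coordinate characters of $L$. So
\begin{align*}
|\langle\lambda,\gamma\rangle|+|\langle\nu,\gamma\rangle|-|\langle\lambda',\gamma\rangle|-|\langle\lambda'',\gamma\rangle|
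\end{align*}
equals $2$ if $\langle\lambda,\gamma\rangle\langle\nu,\gamma\rangle<0$, and equals $0$ otherwise. As $\XX$ is self-dual, we get $\eta(\lambda)+\eta(\nu)-\eta(\lambda')-\eta(\lambda'')=2a$, that is,
\begin{align*}
\kappa(\nu)+a=\kappa(\lambda')+\kappa(\lambda'')-\kappa(\lambda).
\end{align*}
Now apply the window conditions on $\aA$ at $(z',\lambda')$ and $(z',\lambda'')$, together with (\ref{top}). For every weight $\chi$ of $U$ we obtain
\begin{align}\label{est2}
\langle\nu,\chi\rangle+\kappa(\nu)+a\le b(u_{11})+b(u_{11}+u_{10}+u_{01})-b(u)\le b(u').
\end{align}
The last inequality is strict unless $u_{10}=0$ or $u_{01}=0$. Hence $h(g)\le b(u')$ for all $g$. By Lemma~\ref{lem:BB} and (\ref{family}), $\wt(\rI_u\bB;z,\nu)\le b(u')$. This proves $\rI_u\bB\in\wW_b$.

Now take $u'=u$. Then $u_{10}=u_{01}$, so $h(g)<b(u)$ unless $\lambda=\nu$. In other words, equality is possible only at the isolated fixed point $g_0$ given by the weight one space of $\nu$. In a chart at $z$, Lemma~\ref{lem:I}~(i) shows that the part of $\kK(g_0)$ of weight $b(u)-\kappa(\nu)$ has the same dimension as $\St_z(\bB)$. Lemma~\ref{lem:BB} and (\ref{Rstalk}) therefore give
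\begin{align}\label{dims}
\dim\St_z(\rR_{u,j}\rI_u\bB)=\dim\St_z(\bB).
\end{align}

Applying $\rR_{u,j}$ to the counit gives a morphism $\rR_{u,j}\rI_u\bB\to\bB$, which has a section by the triangle identity. By (\ref{dims}) it is an isomorphism on all microstalks over $\mM^{\sigma}$, and hence an isomorphism in $\dD_{u,j}$. So the cone of the counit lies in $\wW_b$ and is killed by $\rR_{u,j}$. By (\ref{intrinsic}) it lies in $\wW'_b$.
\end{proof}

\begin{cor}\label{cor:sod}
In the setting of Proposition~\ref{prop:key}, there are semiorthogonal decompositions
\begin{align*}
\wW_b=\langle\wW'_b,\sS^+\rangle=\langle\sS^-,\wW'_b\rangle .
\end{align*}
The $\sS^+$-component of $\aA$ is $\rI_u\rR_{u,j}\aA$. Within $\mM^{\sigma}$, objects of $\sS^+$ are supported on sheaves with a subobject of class $u$, and objects of $\sS^-$ on sheaves with a subobject of class $v-u$.
\end{cor}
\begin{proof}
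The functor $\rR_{u,j}$ vanishes on $\wW'_b$, so $\Hom(\rI_u\dD_{u,j},\wW'_b)=0$. The claims on $\sS^+$ now follow from Proposition~\ref{prop:key} and Lemma~\ref{lem:I}~(iii). For $\sS^-$, apply these claims to the strictly submodular function $u'\mapsto b(v-u')$ and the class $v-u$, and dualize using (\ref{dual}).
\end{proof}

\section{Supports of window objects}\label{sec:supp}
In this section, we fix a combinatorial stability condition $\theta$ at $\sigma$ and show that window objects are detected on $\mM^{\theta}$.

\subsection{Vanishing of local cohomology}
Let $E=\bigoplus_iE_i\otimes\CC^{m_i}\in\mM^{\sigma}$ be polystable, with the $E_i$ stable and distinct. Let $\VV$ and $L=\mathrm{Aut}(E)$ be as in Section~\ref{sec:micro}, and $\fl=\mathrm{Lie}(L)$. A graded subspace $a=\bigoplus a_i\subset\VV$ has the class $[a]=\sum\dim(a_i)[E_i]\in\Gb$. We call $a$ \textit{positive} if $\theta([a])>0$.

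Let $R\subset\End(\VV)^{\oplus k}$ be a self-dual subrepresentation. A \textit{submodule} of $r\in R$ is a graded subspace preserved by all components of $r$. Let $R^{\us}\subset R$ be the closed subset of points with a positive submodule. In this subsection we put $\eta(\lambda)=\langle\lambda,R^{\lambda>0}-\fl^{\lambda>0}\rangle$.

\begin{prop}\label{prop:quant}
Let $U$ be a representation of $L$ such that $\mx_{\lambda}U<\eta(\lambda)$ for every binary $\lambda$ whose weight one space in $\VV$ is positive. Then
\begin{align*}
H^{\ast}_{R^{\us}}(R,U\otimes\oO_R)^L=0 .
\end{align*}
\end{prop}
\begin{proof}
\textit{Step 1.} Fix a Hermitian metric on $\VV$ for which the grading is orthogonal. Let $\mathcal{T}$ be the space of pairs $(r,h)$, where $r\in R^{\us}$ and $h=\sum_{i=1}^lt_i\,\mathrm{pr}_{a^i}$. Here $l\ge0$, $t_i>0$, the $a^1\subsetneq\dots\subsetneq a^l$ are positive submodules of $r$, and $\mathrm{pr}$ denotes orthogonal projection. The chain and the $t_i$ are recovered from the spectral decomposition of $h$. The space $\mathcal{T}$ is closed in $R^{\us}\times\End(\VV)$. We claim that each fiber of $\rho\colon\mathcal{T}\to R^{\us}$ has vanishing compactly supported cohomology.

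Fix $r\in R^{\us}$ and a maximal positive submodule $T$ of $r$. If $a\not\subset T$ is a positive submodule, then $a\cap T$ is positive. Indeed, put $x=[a+T]-[T]=[a]-[a\cap T]$. If $\theta(x)\ge0$, then $a+T$ is positive by (\ref{rule}), contradicting maximality. So $\theta(x)<0$, and (\ref{rule}) forces $\theta([a\cap T])>0$.

For $h$ in the fiber over $r$, let $l'$ be the number of members of its chain not contained in $T$. Let $a$ be the smallest of them, or $a=\VV$ if $l'=0$. In a limit $l'$ can only decrease, and if it stays constant then $\dim(a\cap T)$ can only increase. So the fiber has a finite filtration by closed subsets, whose successive differences are the loci where $l'$ and $\dim(a\cap T)$ are constant.

On such a locus, $a\cap T$ is a continuously varying positive submodule. It contains every member of the chain which lies in $T$, and is contained in all the others. Adding non-negative multiples of $\mathrm{pr}_{a\cap T}$ therefore identifies the locus with $Z\times[0,\infty)$, where $Z$ is the closed part on which $a\cap T$ is not a member. Since $H_c^{\ast}([0,\infty))=0$, the claim follows.

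\textit{Step 2.} For a non-empty chain of positive subspaces, choose commuting binary cocharacters $\lambda_1,\dots,\lambda_l$ with these weight one spaces. Put $\lambda=\sum\lambda_i$ and $P=L^{\lambda\ge0}$, and consider the proper map
\begin{align*}
p_{\lambda}\colon R_{\lambda}:=L\times^PR^{\lambda\ge0}\to R .
\end{align*}
The space $\mathcal{T}$ is stratified by $R^{\us}$, where $h=0$, and finitely many spaces $R_{\lambda}\times\mathbb{R}_{>0}^l$. By Step~1 we have $\rho_!\CC=0$. Hence the constant sheaf on $R^{\us}$ lies in the triangulated category generated by the $p_{\lambda\ast}\CC$.

The varieties $R_{\lambda}$ are smooth. By Verdier duality and the Riemann-Hilbert correspondence, the complex of $D$-modules $\mathbf{R}\Gamma_{R^{\us}}(\oO_R)$ lies in the triangulated category generated by the $D$-module direct images $p_{\lambda+}\oO_{R_{\lambda}}$.

\textit{Step 3.} The Lie algebra $\fl$ acts through vector fields on the global sections of any $D_R$-module. Call the module \textit{negligible} if no $\fl$-subquotient is isomorphic to an irreducible summand of $U^{\vee}$. Since $R$ is affine, negligible modules form a Serre subcategory. Since $L$ is connected, an equivariant $D_R$-module $M$ is negligible exactly when $(U\otimes\Gamma(R,M))^L=0$. By Step~2, it suffices to prove
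\begin{align*}
(U\otimes\mathbf{R}\Gamma(R,p_{\lambda+}\oO_{R_{\lambda}}))^L=0 .
\end{align*}

Embed $R_{\lambda}$ in $L/P\times R$ and compute the direct image by the de Rham complex along $L/P$. Then the left hand side is built from the groups
\begin{align*}
H^{\ast}\Bigl(P,\ U\otimes\textstyle\bigwedge^i(\fl/\fl^{\lambda\ge0})^{\vee}\otimes H^{\ast}_{R^{\lambda\ge0}}(R,\oO_R)\Bigr).
\end{align*}
The $\lambda$-weights of the coefficient module are at most
\begin{align*}
\mx_{\lambda}U+\langle\lambda,\fl^{\lambda>0}\rangle+\langle\lambda,R^{\lambda<0}\rangle=\mx_{\lambda}U-\eta(\lambda).
\end{align*}
As the subspaces are nested, no weight of $\End(\VV)$ pairs with two of the $\lambda_i$ with opposite signs. So $\eta(\lambda)=\sum\eta(\lambda_i)$, and the bound is negative by assumption. Functions on the unipotent radical of $P$ have non-positive weights, and $\lambda$ is central in the Levi subgroup. Hence a $P$-module with negative weights has no cohomology.
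\end{proof}

\subsection{Reduction to a slice}
\begin{prop}\label{prop:supp}
Let $\delta\in v^{\perp}$ satisfy $\delta(u)\notin e(u)+\ZZ$ whenever $\theta(u)\neq0$. If $\aA\in\wW_{\delta}(\mM^{\sigma})$ and $\Supp(\aA)\cap\mM^{\theta}=\emptyset$, then $\aA=0$.
\end{prop}
\begin{proof}
Supports are closed, so it suffices to prove $\St_x(\aA)=0$ for each $x\in W$ whose sheaf is a polystable point of $\mM^{\sigma}$. Let $L$ be the stabilizer of $x$, and take an $L$-chart at $x$ inside $\fQ_{\qc}$. Choose an invariant complement $R$ to $T_x(Gx)\cong\fg/\fl$ in $K\oplus V^{\vee}$, and identify it with the affine subspace $x+R$. Then $R-\fl=\XX$. So $R$ is self-dual, and the two meanings of $\eta$ agree. By Lemma~\ref{lem:chart}, $R$ embeds in some $\End(\VV)^{\oplus k}$.

Let $R'\subset R$ be a small neighborhood of the origin, obtained by inverting an invariant function. Let $\pP$ be the restriction to $R'$ of the Koszul dual factorization of $\aA$, and let $R_0\subset R'$ be the nullcone. We claim that
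\begin{align}\label{nullsupp}
\text{the support of $\pP$ meets $R_0$ only inside $R^{\us}$.}
\end{align}

Put $W'=W\cap R'$. It is cut out of $W$ by equations transversal to the orbit, so $G\times^LW'\to W$ is \'etale along the orbit of $x$. Luna's fundamental lemma~\cite{Lun,AHR} then identifies $[(W'\cap R_0)/L]$ with the fiber of $\mM^{\sigma}\to M^{\sigma}$ through $x$.

Let $r\in R_0$ lie in the support of $\pP$. The coordinate dual to $\epsilon$ is invariant, so it equals $1$ at $r$, and thus $r\in W'\cap\Supp(\aA)$. By assumption, the sheaf at $r$ has a subobject $E'$ with $\theta([E'])>0$. This subobject defines a map from $[\mathbb{A}^1/\C]$ to the above fiber. So there is a binary cocharacter $\lambda$ of $L$ such that $r_0=\lim_{t\to0}\lambda(t)r$ exists in $W'\cap R_0$, and $(r_0,\lambda)$ has type $[E']$.

The weight one space $a\subset\VV$ of $\lambda$ is a submodule of $r$. The two summands of the nilpotent representation $r_0$ are nilpotent, so the origin lies in the closure of the $L^{\lambda=0}$-orbit of $r_0$. Types are locally constant, so $[a]=[E']$. This proves (\ref{nullsupp}).

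After shrinking $R'$, equivariant Gaussian elimination replaces $\pP$ by a homotopy equivalent factorization with underlying bundle $\St_x(\aA)\otimes\oO$. Let $\pP'$ be its tensor product with the Koszul complex on homogeneous invariant functions defining $R_0$. By (\ref{nullsupp}), the $\ZZ/2$-graded complex $\fF=\mathcal{E}nd(\pP')$ is exact on $R''=R'\setminus R^{\us}$.

The terms of $\fF$ are summands of direct sums of copies of $U\otimes\oO$, where $U=\End(\St_x(\aA))$. If $(x,\lambda)$ has type $u$ with $\theta(u)>0$, then
\begin{align*}
\mx_{\lambda}U-\eta(\lambda)=\wt(\aA;x,\lambda)+\wt(\aA;x,\mathbf{1}-\lambda)<\delta(u)+\delta(v-u)=0 .
\end{align*}
The inequality is strict because $\delta(u)\notin e(u)+\ZZ$. By Proposition~\ref{prop:quant}, localized to $R'$, each term $\fF^i$ satisfies
\begin{align*}
\Gamma(R',\fF^i)^L=\Gamma(R'',\fF^i)^L,\qquad H^{>0}(R'',\fF^i)^L=0 .
\end{align*}

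Let $\mathcal{Z}^i\subset\fF^i|_{R''}$ be the cocycle sheaves. Exactness gives $H^k(\mathcal{Z}^i)^L\cong H^{k+1}(\mathcal{Z}^{i-1})^L$ for $k\ge1$, and these groups vanish for large $k$. So they all vanish, and the complex $\Gamma(R',\fF)^L$ is exact. The identity of $\pP'$ is therefore null-homotopic. The fiber of $\pP'$ at the origin has zero differential and contains $\St_x(\aA)$, so $\St_x(\aA)=0$.
\end{proof}

\section{Wall-crossing equivalences of DT categories}
In this section, we prove the theorems of the introduction and discuss idempotent completions.

\subsection{Window theorem}
\begin{thm}\label{thm:window}
Let $\theta$ be a combinatorial stability condition at $\sigma$. Let $\delta\in v^{\perp}$ satisfy $\delta(u)\notin e(u)+\ZZ$ whenever $\theta(u)\neq0$. Then the restriction functor $\wW_{\delta}(\mM^{\sigma})\to\wW_{\delta}(\mM^{\theta})$ is an equivalence.
\end{thm}
\begin{proof}
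Let $\eE\subset\DT(\mM^{\sigma})$ be the preimage of $\wW_{\delta}(\mM^{\theta})$, and let $\eE^{\us}\subset\eE$ be the kernel of the restriction. Then $\eE/\eE^{\us}=\wW_{\delta}(\mM^{\theta})$.

Let $b_0\in\mathbb{R}^{\Gamma}$ be a very general small perturbation of $\delta+\varepsilon c$ with $0<\varepsilon\ll1$, and put $b_t=b_0+tc$ for $t\ge0$. Each $b_t$ is strictly submodular and larger than $\delta$ on $\Gamma$. The interval $(\delta(u),b_0(u)]$ does not meet $e(u)+\ZZ$. Let $0<t_1<t_2<\cdots$ be the times at which $b_t(u)\in e(u)+\ZZ$ for some $u\in\Gamma$. As $b_0$ is very general, this $u$ is unique at each such time. Put $t_0=0$ and
\begin{align*}
\eE_k=\eE\cap\wW_{b_{t_k}}(\mM^{\sigma}).
\end{align*}
Then $\eE_0=\wW_{\delta}(\mM^{\sigma})$. By Lemma~\ref{lem:R} every object has bounded weights, so $\eE=\bigcup_k\eE_k$.

Fix $k\ge1$, put $b=b_{t_k}$, and let $u$ be the class with $j=b(u)-e(u)\in\ZZ$. Then $\eE_{k-1}=\eE\cap\wW'_b$. For $\aA\in\eE_k$, we apply Corollary~\ref{cor:sod} in one of three ways.
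\begin{itemize}
\item If $\theta(u)>0$, the $\sS^+$-component of $\aA$ lies in $\eE^{\us}$.
\item If $\theta(u)<0$, then $\theta(v-u)>0$, and the $\sS^-$-component of $\aA$ lies in $\eE^{\us}$.
\item If $\theta(u)=0$, the $\sS^+$-component again lies in $\eE^{\us}$. Indeed $\aA\in\eE$ and $j+e(u)>\delta(u)$, so by (\ref{intrinsic}) the support of $\rR_{u,j}\aA$ contains no pair with $E_1\oplus E_0\in\mM^{\theta}$. Now use Lemma~\ref{lem:I}~(iii) and Lemma~\ref{lem:comb}~(ii).
\end{itemize}
In each case $\eE_k$ has a semiorthogonal decomposition into $\eE_{k-1}$ and a subcategory $\sS_k\subset\eE^{\us}$, in one order or the other. So $\eE_{k-1}\to\eE_k/\sS_k$ is an equivalence.

Let $\sS\subset\eE^{\us}$ be the triangulated subcategory generated by all the $\sS_k$. By induction and passage to the union, $\eE_0\to\eE/\sS$ is an equivalence. Hence $\eE/\eE^{\us}$ is the Verdier quotient of $\eE_0$ by $\eE_0\cap\eE^{\us}$. This intersection is zero by Proposition~\ref{prop:supp}.
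\end{proof}

The restriction functor is induced by a dg functor between full subcategories of Drinfeld quotients, so it is also an equivalence of dg-enhancements.

\subsection{The local system of window subcategories}
By a local system of categories, we mean a functor from the fundamental groupoid to the homotopy category of dg-categories.

\begin{thm}\label{thm:locsys}
The set $\mathbb{K}(v)$ is open in $A(S)_{\CC}\times v^{\perp}$. It carries a local system with fibers $\wW_{\delta}(\mM^{\sigma})$, whose parallel transport from a point to nearby points is restriction.
\end{thm}
\begin{proof}
Let $k=(\sigma,\delta)\in\mathbb{K}(v)$, and write $\wW(k)=\wW_{\delta}(\mM^{\sigma})$. By Lemma~\ref{lem:comb}~(i), every $k'=(\sigma',\delta')$ in a small neighborhood $O_k$ lies in $\mathbb{K}(v)$, and $\mM^{\sigma'}=\mM^{\theta}$ with $\theta=\mathrm{sign}(\ell_{\sigma'})$. The functions $\theta$, $\delta$ and $\delta'$ vanish on multiples of $v$. Since weights of type $u$ lie in $e(u)+\ZZ$, we have $\wW_{\delta'}(\mM^{\sigma})=\wW(k)$. By Theorem~\ref{thm:window}, the restriction $\wW(k)\to\wW(k')$ is an equivalence.

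Restriction functors compose. So the equivalence
\begin{align*}
\wW(k_1)\stackrel{\sim}{\to}\wW(k')\stackrel{\sim}{\leftarrow}\wW(k_2)
\end{align*}
is locally constant in $k'\in O_{k_1}\cap O_{k_2}$. These equivalences satisfy the cocycle condition on triple overlaps, and hence define the local system.
\end{proof}

Call $\sigma$ \textit{generic} if $\Gamma_{\sigma}\subset\mathbb{Q}v$. For primitive $v$ this means $\Gamma_{\sigma}=\emptyset$, which holds in every chamber.

\begin{cor}\label{cor:conj}
For generic $\sigma,\sigma'$ there are equivalences
\begin{align*}
\Phi_{\sigma',\sigma}\colon\wW_0(\mM^{\sigma})\stackrel{\sim}{\to}\wW_0(\mM^{\sigma'})
\end{align*}
with $\Phi_{\sigma'',\sigma'}\circ\Phi_{\sigma',\sigma}\cong\Phi_{\sigma'',\sigma}$. If $v$ is primitive, then $\wW_0(\mM^{\sigma})=\DT(M^{\sigma})$ for generic $\sigma$. In that case these categories are also equivalent to $\DT(M^{\theta})$, for every combinatorial stability condition $\theta$ at any $\sigma_0$ which has no zero on $\Gamma_{\sigma_0}$.
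\end{cor}
\begin{proof}
Choose $\delta\in v^{\perp}$ with $\delta(u)\notin\frac12\ZZ$ for all $u\in N_{\le1}(S)\setminus\mathbb{Q}v$. Then $A(S)_{\CC}\times\{\delta\}$ is a convex subset of $\mathbb{K}(v)$. We define $\Phi_{\sigma',\sigma}$ by parallel transport inside it. For generic $\sigma$, the form $\delta$ vanishes on $\Gamma_{\sigma}$, so the fiber is $\wW_0(\mM^{\sigma})$. For primitive $v$ and generic $\sigma$ there are no window conditions.

For the last claim, Lemma~\ref{lem:comb}~(iii) shows that $\mM^{\theta}$ is a $\C$-gerbe over an algebraic space $M^{\theta}$ and contains no decomposable sheaf. So Theorem~\ref{thm:window} identifies $\DT(M^{\theta})=\wW_{\delta}(\mM^{\theta})$ with the fiber at $(\sigma_0,\delta)$.
\end{proof}

For $X^{\circ}=X$, this proves~\cite[Conjecture~5.3]{T1}.

\begin{rmk}
The factor $\Spec\CC[\epsilon]$ entered the proofs only as a trivial summand of $V$. For $X^{\circ}=X$ we may omit it throughout, using~\cite[Lemma~3.2.9]{T2} for (F1). This gives the same theorems for the $\C$-equivariant DT categories.
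\end{rmk}

We next describe the monodromy. Let $v$ be primitive. Suppose that $\delta(u)\in e(u)+\ZZ$ holds for exactly one pair $\{u,v-u\}\subset\Gamma_{\sigma}$. Take generic $\sigma_{\pm}$ near $\sigma$ with $\pm\ell_{\sigma_{\pm}}(u)>0$, and $\delta_{\pm}$ near $\delta$ with $\pm(\delta_{\pm}-\delta)(u)>0$. Put $\wW_{\pm}=\wW_{\delta_{\pm}}(\mM^{\sigma})$, and let $\kK_{\pm}$ be the kernel of $\wW_{\delta}(\mM^{\sigma})\to\DT(M^{\sigma_{\pm}})$.

\begin{prop}\label{prop:spherical}
There are semiorthogonal decompositions
\begin{align*}
\wW_{\delta}(\mM^{\sigma})=\langle\wW_-,\kK_+\rangle=\langle\kK_+,\wW_+\rangle=\langle\wW_+,\kK_-\rangle=\langle\kK_-,\wW_-\rangle .
\end{align*}
The monodromy
\begin{align*}
\wW_-\stackrel{\sim}{\to}\DT(M^{\sigma_+})\stackrel{\sim}{\leftarrow}\wW_+\stackrel{\sim}{\to}\DT(M^{\sigma_-})\stackrel{\sim}{\leftarrow}\wW_-
\end{align*}
is, up to inversion, the twist of a spherical functor $\kK_+\to\wW_-$.
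\end{prop}
\begin{proof}
Put $b=\delta_-+\varepsilon c$, where $\varepsilon>0$ is determined by $b(u)=\delta(u)$. Then $b$ is strictly submodular and close to $\delta$, and $b(v-u)>\delta(v-u)$. So $\wW_b=\wW_{\delta}(\mM^{\sigma})$ and $\wW'_b=\wW_-$. In Corollary~\ref{cor:sod} we have $\sS^{\pm}\subset\kK_{\pm}$. Equality holds because $\wW_-\cap\kK_{\pm}=0$ by Theorem~\ref{thm:window}. This gives the first and last decompositions. Exchanging $u$ and $v-u$ gives the other two.

The monodromy is thus the composite of the mutations through $\kK_+$ and $\kK_-$. By~\cite[Section~3]{HLSh}, for a $4$-periodic semiorthogonal decomposition of a pretriangulated dg-category, this composite is the twist of a spherical functor between the two components, or its inverse.
\end{proof}

\subsection{Idempotent completions}
Finally we show that the categories in Theorem~\ref{intro:main} can differ from their completions. The use of $K_{-1}$ for this purpose follows Orlov~\cite{Orl}.

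\begin{exam}\label{exam:idem}
Let $S$ be the blow-up of $\mathbb{P}^2$ at $14$ general points. Let $C$ be the strict transform of the unique quartic through them, and $v=([C],n)$. The curve $C$ is smooth of genus three, and its normal bundle has degree two and no cohomology. So the rigidified derived stack of pure sheaves of class $v$ is the smooth abelian threefold $J\cong\mathrm{Pic}^{n+2}(C)$, and $M_X^{\sigma}(v)=J$. By~\cite[Theorem~4.2.6]{AG},
\begin{align*}
\dD:=\DT(M_X^{\sigma}(v))=\Dbc(J_{\epsilon})/\mathrm{Perf}(J_{\epsilon}).
\end{align*}
The category $\Dbc(J_{\epsilon})$ has a bounded t-structure, so its $K_{-1}$ vanishes~\cite{AGH}. For the idempotent completion $\overline{\dD}$, the localization sequence gives $K_0(\overline{\dD})/K_0(\dD)\cong K_{-1}(J_{\epsilon})$.

For a commutative ring $A$, the fiber of $K(A[\epsilon])\to K(A)$ has no homotopy in degrees below two, and its $\pi_2$ is $A$. For this see~\cite[Section~1]{Wal}, and~\cite[Theorem~9.53]{BGT} for negative degrees. Since $\dim J=3$ and $K_{-1}(J)=0$, Zariski descent gives
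\begin{align*}
K_0(\overline{\dD})/K_0(\dD)\cong H^3(J,\oO_J)\cong\CC .
\end{align*}
In particular $\dD$ is not idempotent complete.
\end{exam}

\end{document}
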